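\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage[colorlinks=true,citecolor=red]{hyperref}
\usepackage[capitalize]{cleveref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Conjecture,sibling=theorem]{conjecture}
\crefname{subsection}{Subsection}{Subsections}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dive}{div}
\def\bH{\mathbb{H}}
\let\le\leqslant
\let\ge\geqslant

\title{Parallel reconfiguration of triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
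\maketitle

\begin{abstract}
  We study the reconfiguration of triangulations when one move may flip any
  number of edges, provided that no two of them lie on a common triangle. We
  prove that, up to homeomorphism, any two triangulations of a closed oriented
  surface of genus $g$ with $n$ labelled vertices are connected by
  $O(\log(g+n))$ such moves. This is optimal and answers a question of Disarlo
  and Parlier, who obtained $O(\log^2(g+n))$. The proof shears many cylinders at
  once until they can be cut open, which trades genus for vertices. The same
  bound holds when the edges are labelled too. For edge-labelled triangulations
  of a convex $n$-gon, we show instead that $\Omega(\log^2 n)$ moves can be
  necessary, matching the upper bound of Bose, Lubiw, Pathak and Verdonschot.
\end{abstract}

\section{Introduction}\label{sec:intro}

This article is about the time needed to transform one triangulation into
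another when flips are carried out in parallel. In \cref{ssec:parallel} we
recall what is known when flips are counted one by one, and we define
simultaneous flips. In \cref{ssec:earlier} we survey the earlier work on
simultaneous flips. It leaves two diameters undetermined, each between a
logarithm and its square. In \cref{ssec:results} we determine both
(\cref{thm:main,thm:edges}) and explain how cylinders enter the proof.

\subsection{Sequential and parallel reconfiguration}\label{ssec:parallel}

An edge that borders two distinct triangles is a diagonal of the quadrilateral
they form. To \emph{flip} it is to replace it with the other diagonal. The
triangulations of a surface, joined by flips, form a reconfiguration graph whose
diameter is well understood. It equals $2n-10$ for a convex polygon with
$n\ge13$ vertices~\cite{STT88,Pou14}. For a closed surface of genus $g$ with $n$
labelled vertices, with triangulations taken up to homeomorphism, it is
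$\Theta(g\log(g+1)+n\log n)$~\cite{STT92,DP19}.

Flips that involve no common triangle commute. A set of such flips is called a
\emph{simultaneous flip}, or a \emph{round} for short. Counting rounds measures
the depth of a reconfiguration sequence rather than its size. This measure has
been studied in computational geometry, from~\cite{GHN03} to the recent
challenge~\cite{ADF26}. In topology it serves as a combinatorial analogue of the
Teichm\"uller metric~\cite{DP18}.

\subsection{Simultaneous flips in polygons and surfaces}\label{ssec:earlier}

The starting point is the following result, which we use throughout.

\begin{theorem}[\cite{GHN03}, see also~\cite{BCG07}]\label{thm:polygon}
  Any two triangulations of a convex $n$-gon are connected by $O(\log n)$
  rounds.
\end{theorem}

Suppose now that the diagonals carry distinct labels, and that a flip hands the
label of the old diagonal to the new one. A parallel version of quicksort gives
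the next bound. Its authors point out that they have no matching lower bound.

\begin{theorem}[Bose--Lubiw--Pathak--Verdonschot~\cite{BLPV18}]\label{thm:BLPV}
  Any two edge-labelled triangulations of a convex $n$-gon are connected by
  $O(\log^2n)$ rounds, and $\Omega(\log n)$ rounds are sometimes necessary.
\end{theorem}

We turn to surfaces. Let $\Sigma_{g,n}$ be the closed oriented surface of genus
$g$ with $n\ge1$ labelled vertices ($n\ge3$ if $g=0$). Its triangulations may
have loops and multiple edges, and are taken up to orientation-preserving
homeomorphisms that fix the vertices. Let $D(\Sigma_{g,n})$ be the largest
number of rounds needed to connect two of them. This is the diameter of the
\emph{modular simultaneous flip graph}.

\begin{theorem}[Disarlo--Parlier~\cite{DP18}]\label{thm:DP}
  The diameter $D(\Sigma_{g,n})$ is $\Omega(\log(g+n))$ and $O(\log^2(g+n))$.
\end{theorem}

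Disarlo and Parlier ask for the true order of growth and give reasons in favour
of either answer~\cite[Section~6]{DP18}. The gap is present both for $g=0$ and
for $n=1$, and these are still the bounds recorded in~\cite{Aba26}. The
continuous version of the question, on the other hand, is settled.

\begin{theorem}[Rafi--Tao~\cite{RT13}]\label{thm:RT}
  Consider two complete finite-area hyperbolic surfaces of genus $h$ with $M$
  labelled cusps and with no closed geodesic shorter than $1$. Their
  Teichm\"uller distance in moduli space is $O(\log(h+M))$.
\end{theorem}

Rafi and Tao also prove a logarithmic bound for simultaneous Whitehead moves on
cubic graphs. As noted in~\cite{DP18}, that bound does not carry over to flips,
which must respect the embedding of the graph.

\subsection{Cylinder shears and optimal diameters}\label{ssec:results}

Our main result answers the question of Disarlo and Parlier.

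\begin{theorem}\label{thm:main}
  The diameter $D(\Sigma_{g,n})$ is $\Theta(\log(g+n))$, uniformly in $g$ and
  $n$.
\end{theorem}

Our second result closes the gap in \cref{thm:BLPV}, this time at the upper end.
It also shows that closed surfaces do not pay the extra logarithm.

\begin{theorem}\label{thm:edges}
  With respect to rounds, the edge-labelled triangulations
  \begin{enumerate}
  \item of $\Sigma_{g,n}$ have diameter $\Theta(\log(g+n))$, for $g+n$ large
    enough;
  \item of a convex $n$-gon have diameter $\Theta(\log^2 n)$.
  \end{enumerate}
\end{theorem}

The strategy for \cref{thm:main} has a parallel in the work of Delecroix and
Legrand-Duchesne on square-tiled surfaces~\cite{DL25}. Their move, the
\emph{cylinder shear}, is a family of commuting flips along a cylinder. They use
it to reach a configuration whose cylinder structure is as simple as possible.
They then remove the cylinder and reconfigure the remaining object by gluing and
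cutting.

We also work along cylinders, with a different move. A cylinder shear is a single
round, and it preserves the length of the cylinder. A \emph{partial} shear takes
two rounds and shortens the cylinder by about a third. By shearing many
cylinders at once, and starting new ones while the old ones are still shrinking,
we turn almost all the genus into cylinders of length two in $O(\log g)$ rounds.
Cutting them open leaves a surface with far more vertices than handles. On such
a surface there are enough vertices to follow a Teichm\"uller geodesic with
flips, and \cref{thm:RT} applies.

\subsection{Organisation and sketch of proof}

\Cref{sec:background} contains the definitions and the basic operations: cutting
and gluing, gathering vertices, and partial shears. In \cref{sec:tubular} we
connect every one-vertex triangulation to a \emph{tubular} configuration, one
with many cylinders of length two. In \cref{sec:many} we treat surfaces with
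many vertices, and we deduce \cref{thm:main} in \cref{ssec:proofMain}. We prove
\cref{thm:edges} in \cref{sec:edges}. The lower bound for polygons, in
\cref{ssec:polygons}, is independent of the rest. \Cref{sec:discussion} lists
some questions that remain open.

\section{Triangulated surfaces}\label{sec:background}

\subsection{Triangulations and their dual graphs}

A \emph{marked surface} $\Sigma$ is a compact connected oriented surface with a
finite non-empty set of labelled \emph{vertices}, at least one on each boundary
component. A \emph{triangulation} presents $\Sigma$ as a gluing of triangles
with exactly these vertices. We only consider marked surfaces that have a
triangulation. If $\Sigma$ has genus $g$, $b$ boundary components, $p$ interior
vertices and $q$ boundary vertices, then the number of triangles is
\begin{equation}\label{eq:euler}
  t=4g-4+2b+2p+q.
\end{equation}
A \emph{polygon} is a disc with no interior vertex. A \emph{hole} is a boundary
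component with a single vertex. We call $\Sigma$ \emph{reduced} if all its
boundary components are holes; closed surfaces are reduced.

Two sides of one triangle may be glued together. Following~\cite{DP18} we call
such a triangle a \emph{petal}. Its \emph{inner edge} joins its \emph{centre},
of degree one, to its \emph{base}. Its third side is a loop at the base.

The \emph{dual graph} $T^*$ of a triangulation $T$ has a node for each triangle
and an edge for each interior edge. A round flips the edges dual to a matching
of $T^*$. We let $d(T,T')$ be the least number of rounds that turn $T$ into the
image of $T'$ under a homeomorphism fixing every vertex, and we let $D(\Sigma)$
be the maximum of $d$. All homeomorphisms preserve the orientation.

Any two triangulations of $\Sigma$ are connected by flips~\cite{Hat91}, and
there are finitely many ways to glue $t$ triangles. Hence $D(\Sigma)=O(1)$
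whenever $t=O(1)$.

\subsection{Cut and glue}

Cutting a triangulation along some interior edges produces triangulated marked
surfaces, which we call \emph{pieces}. We identify two marked surfaces when they
have the same genus and the same labelled vertices, in the same cyclic orders
along the boundary.

\begin{lemma}\label{lem:cut}
  Suppose that $T$ and $T'$ can be cut into the same marked surfaces
  $\Sigma_1,\dots,\Sigma_k$, with the same gluings and the same vertex labels.
  Then $d(T,T')\le\max_iD(\Sigma_i)$.
\end{lemma}

\begin{proof}
  Rounds in different pieces can be performed together. A homeomorphism of a
  piece that fixes its boundary vertices is isotopic to one that fixes its
  boundary pointwise, and such homeomorphisms can be glued.
\end{proof}

In particular, we may retriangulate any number of polygonal pieces in
$O(\log t)$ rounds, and any number of pieces of bounded size in $O(1)$ rounds.
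We do so without further reference.

\subsection{Gathering vertices}

The next lemma is essentially contained in~\cite{DP18}. We include a proof since
we need it in the presence of boundary.

\begin{lemma}\label{lem:gather}
  Let $w$ be a vertex of $\Sigma$. From any triangulation, each of the following
  can be achieved in $O(\log t)$ rounds.
  \begin{enumerate}
  \item Every interior vertex other than $w$ is the centre of a petal with base
    $w$.
  \item Some loop at $w$ cuts off a polygon whose other sides are the edges of
    $C$. Here we assume that $w$ lies on a boundary component $C$ that is not a
    hole, and that $\Sigma$ is not a polygon.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Cut along the interior edges that are not dual to a spanning tree of $T^*$.
  This leaves a polygon, which we retriangulate as a fan from a corner at $w$.
  Each triangle now has a corner at $w$, so at most one of its sides has no end
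  at $w$. The interior edges with no end at $w$ can therefore be flipped in one
  round, and they become loops at $w$. Afterwards every interior edge has an end
  at $w$ and every triangle has a corner at $w$.

  For the first item, let $v\ne w$ be an interior vertex. Each triangle at $v$
  has its two other corners at $w$. Cut along the sides opposite to $v$ and
  along one edge at $v$. We obtain a polygon in which $v$ is a single corner,
  and we retriangulate it so that no diagonal ends at this corner. After gluing
  back, the triangle at $v$ is a petal. The polygons of different vertices $v$
  share no triangle, so they are treated at the same time.

  For the second item, let $w,v_1,\dots,v_s$ be the vertices of $C$ in order. If
  a triangle has two corners that are not at $w$, then the side between them is
  a boundary edge. Thus turning around $v_1$, then around $v_2$, and so on, we
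  meet each triangle at most once, except that the triangle on $v_iv_{i+1}$ is
  the last one at $v_i$ and the first one at $v_{i+1}$. Glued along the interior
  edges at the $v_i$, these triangles form a polygon. The edges of $C$ are
  consecutive sides of it. Its other sides are loops at $w$, and there is at
  least one since $\Sigma$ is not a polygon. Retriangulate it so that an edge
  joins the two ends of the path formed by $C$.
\end{proof}

The second item and \cref{lem:cut} immediately give the following.

\begin{corollary}\label{cor:hole}
  Suppose that $\Sigma$ is not a polygon, and let $\Sigma'$ be obtained from
  $\Sigma$ by forgetting all but one of the vertices of some boundary component.
  Then $D(\Sigma)\le D(\Sigma')+O(\log t)$.
\end{corollary}

The case $A=\emptyset$ of the next statement appears for a monogon
in~\cite[Section~3]{DP18}.

\begin{corollary}\label{cor:disc}
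  Let $\Sigma$ be a disc and $A$ a set of interior vertices. Any two
  triangulations of $\Sigma$ are $O(\log t)$ rounds apart, up to a homeomorphism
  that fixes the boundary and permutes the interior vertices, preserving $A$.
\end{corollary}

\begin{proof}
  Apply the first item of \cref{lem:gather} to both triangulations, with the
  same boundary vertex $w$. If $A=\emptyset$, cut off all the petals. What
  remains is the same polygon in both cases, with the loops of the petals as
  consecutive sides in the place of $w$, and \cref{thm:polygon} applies. In
  general, cut off only the petals with centre in $A$ and apply the case
  $A=\emptyset$ to the remaining disc.
\end{proof}

\subsection{Cylinders and partial shears}

A \emph{cylinder} of \emph{length} $\ell\ge2$ is a cycle of length $\ell$ in
$T^*$. We view it as a ring of $\ell$ triangles, glued along the $\ell$ edges
dual to the cycle, which we call \emph{rungs}. Orient the cycle. Each triangle
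has one more side, lying to the left or to the right. This defines a cyclic word
in the letters $L$ and $R$. For $\ell\ge3$, flipping a rung acts on the two
adjacent letters by
\[
  LR\to RL,\qquad RL\to LR,\qquad LL\to L,\qquad RR\to R.
\]
In the last two cases one of the two new triangles leaves the cylinder. A
cylinder of squares cut along parallel diagonals has the word $(LR)^k$, and the
cylinder shear of~\cite{DL25} flips every second rung. We flip fewer rungs, so
that equal letters become adjacent.

\begin{lemma}[Partial shear]\label{lem:shear}
  Two rounds that flip only rungs turn a cylinder of length $\ell$ into a
  cylinder of length $\ell-\lfloor\ell/3\rfloor$.
\end{lemma}

\begin{proof}
  Choose $\lfloor\ell/3\rfloor$ disjoint groups of three consecutive letters.
  The first round turns each group $LRL$ into $RLL$ and each group $RLR$ into
  $LRR$. Every group now has two equal adjacent letters, and the second round
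  merges one such pair in each group.
\end{proof}

Since $\lfloor\ell/3\rfloor\ge(\ell-2)/3$, a partial shear multiplies $\ell-2$
by at most $2/3$. We call cylinders \emph{disjoint} if they share no triangle.
Disjoint cylinders can be sheared at the same time, and they remain disjoint.

\section{Connecting to tubular configurations}\label{sec:tubular}

In this section $\Sigma$ has genus $g\ge1$ and a single vertex. It is either
closed or has one hole. Its triangulations have no petal. By~\eqref{eq:euler},
their dual graphs have at most $4g$ nodes, and the number of edges exceeds the
number of nodes by $2g-1$.

\subsection{Tubular configurations}

A \emph{tube} is a cylinder of length two. A triangulation is
\emph{$m$-tubular} if it contains $m$ disjoint tubes. Each tube allows us to
exchange a handle for a hole.

\begin{lemma}\label{lem:tubes}
  Let $m\ge1$. An $m$-tubular triangulation of $\Sigma$ can be cut along $m$
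  edges into a single piece of genus $g-m$, with $m$ holes, one further boundary
  component and no interior vertex. This marked surface and its gluing depend
  only on $\Sigma$ and $m$.
\end{lemma}

\begin{proof}
  All the corners of the triangles lie at one vertex, so they form one sequence
  around it. The sequence is cyclic if $\Sigma$ is closed and linear otherwise.
  The word of a tube is $LR$, because with $LL$ or $RR$ two of its corners would
  close up around a vertex.

  Let $b_i$ be the left side of the $i$-th tube. The three corners along the
  left of this tube form an interval $I_i$ of the sequence, bounded by the two
  ends of $b_i$. If $b_i$ were a boundary edge, or if $b_i=b_j$ with $j\neq i$,
  then $I_i$ or $I_i\cup I_j$ would be the whole sequence. This is impossible,
  as the tube has three more corners along its right. So $b_1,\dots,b_m$ are
  distinct interior edges, and no $I_i$ is adjacent to another one or to an end
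  of the sequence.

  Cut along these edges. One copy of $b_i$ becomes a hole, whose vertex has the
  corners $I_i$. The other copy joins the vertices formed by the corners just
  before and just after $I_i$. These other copies therefore form one boundary
  component, together with the boundary edge of $\Sigma$ if there is one. Every
  triangle has a corner on this component, so there is a single piece. Its genus
  is $g-m$ by~\eqref{eq:euler}. If we number the tubes in the order of their
  intervals, then the piece and its gluing no longer depend on the
  triangulation.
\end{proof}

\subsection{Connecting to a tubular configuration}

\begin{proposition}\label{prop:tubular}
  Fix $\delta\in(0,1)$. For $g$ large enough, every triangulation of $\Sigma$
  can be made $\lceil(1-\delta)g\rceil$-tubular in $O_\delta(\log g)$ rounds.
\end{proposition}

We find cylinders with the following standard fact.

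\begin{lemma}\label{lem:girth}
  Let $0<\varepsilon\le1$. A loopless multigraph with $v\ge1$ nodes and at least
  $(1+\varepsilon)v$ edges has a cycle of length $O(\varepsilon^{-1}\log v)$.
\end{lemma}

\begin{proof}
  Restrict the graph to a minimal non-empty set $U$ of nodes that spans at least
  $(1+\varepsilon)|U|$ edges. By minimality, every $W\subseteq U$ meets at least
  $(1+\varepsilon)|W|$ edges. Let $B_i$ be the ball of radius $i$ around a fixed
  node. The edges that meet $B_i$ are spanned by $B_{i+1}$. So
  $|B_{i+1}|>(1+\varepsilon)|B_i|$ as long as $B_{i+1}$ spans a tree. Hence some
  ball of radius $i=O(\varepsilon^{-1}\log v)$ does not span a tree, and it
  contains a cycle of length at most $2i+1$.
\end{proof}

\begin{proof}[Proof of \cref{prop:tubular}]
  We maintain a family of disjoint cylinders, initially empty. Let $m$ be their
  number and $S$ their total length. Deleting their $S$ nodes from $T^*$ deletes
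  at most $2S$ edges. If $S\le(2-\delta)g$, the remaining graph therefore has at
  least $\delta g-1\ge\delta g/2$ more edges than nodes. By \cref{lem:girth}
  with $\varepsilon=\delta/8$, we can then add to the family a cylinder of
  length at most $C\log g$, where $C$ depends only on $\delta$.

  We repeat the following phase. First we add such cylinders until
  $S>(2-\delta)g$, which requires no flip. If $m\ge(1-\delta)g$, we stop.
  Otherwise we apply a partial shear to every cylinder of the family.

  When the shears are applied we have $S-2m>\delta g$. By \cref{lem:shear} they
  decrease $S$ by at least $(S-2m)/3>\delta g/3$. So for large $g$ the phase
  ends with
  \[
    S\le(2-\delta)g+C\log g-\delta g/3\le(2-\delta)g-\delta g/4 .
  \]
  The next phase thus adds at least $\delta g/(4C\log g)$ cylinders. Since no
  cylinder ever leaves the family, we stop after $O_\delta(\log g)$ phases, each
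  of two rounds. Finally, $O(\log g)$ further partial shears turn all the
  cylinders into tubes.
\end{proof}

\section{Reconfiguring surfaces with many vertices}\label{sec:many}

This section proves the following statement, and then \cref{thm:main}.

\begin{proposition}\label{prop:many}
  There is a constant $\Lambda\ge1$ such that every reduced surface $\Sigma$ of
  genus $h$ with $N\ge4\Lambda(h+1)$ vertices satisfies $D(\Sigma)=O(\log N)$.
\end{proposition}

Until \cref{ssec:proofMain}, we assume that $\Sigma$ is closed. We put
$M=\lfloor N/\Lambda\rfloor\ge4h+4$ and fix a set $A$ of $M$ vertices, the
\emph{anchors}. The other vertices are \emph{spare}, and we forget their labels.
That is, we compare triangulations up to homeomorphisms that fix each anchor, and
the $N-M$ spare vertices may sit anywhere. Our first goal is the following.

\begin{proposition}\label{prop:anchors}
  If $\Lambda$ is a large enough constant, then any two triangulations of
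  $\Sigma$ are $O(\log N)$ rounds apart, up to a homeomorphism that fixes each
  anchor.
\end{proposition}

The anchors will be the cusps of a hyperbolic metric. Some of the spare vertices
are used to draw a graph adapted to this metric, and the others are stored in
its faces. As the metric moves, the graph must be redrawn everywhere at once.
This takes $O(1)$ rounds only if spare vertices are available everywhere. We
ensure this by storing them in proportion to area, because the Gauss--Bonnet
formula shows that area only moves locally.

The constants $K$, $K'$ and $c$ below do not depend on $\Lambda$, which is
chosen in terms of them. Bounds on stocks, flows and numbers of rounds may
depend on $\Lambda$.

\subsection{Frames}

A \emph{frame} is a non-empty finite graph $G$ without isolated vertices,
embedded in $\Sigma\setminus A$. Its \emph{faces} are the components of
$\Sigma\setminus G$, and their sides are counted with multiplicity. A
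\emph{completion} of $G$ is a triangulation with $N$ vertices, including the
anchors, that contains $G$ as a subgraph.

A \emph{stock} on $G$ is a function $s$ from the faces to the positive integers
whose sum is $N-M-|V(G)|$. A completion of $(G,s)$ is one with $s(F)$ spare
vertices inside each face $F$. Every stock has a completion, because a face with
an interior vertex can always be triangulated.

\begin{lemma}\label{lem:cubic}
  For every triangulation $T$ there is a cubic frame $G$ with the following
  properties. Each face of $G$ is a disc with at most $15$ sides and contains
  exactly one anchor. Moreover $T$ is within $O(\log N)$ rounds of every
  completion of $G$, up to a homeomorphism that preserves the set $A$.
\end{lemma}

\begin{proof}
  In this proof, two triangulations are \emph{close} if they are $O(\log N)$
  rounds apart up to a homeomorphism preserving $A$. A frame is \emph{cellular}
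  if it has at least two vertices and its faces are discs. We begin with two
  observations.

  First, any two completions of a cellular frame are close. Indeed, choose a
  spanning tree of the dual graph of the frame and cut along the edges of the
  frame that are not dual to it. This leaves one disc, and \cref{cor:disc}
  applies.

  Second, let $G$ and $G'$ be cellular frames whose union $H$, with vertices
  added at the crossings, has at most $100M$ edges. Then the completions of $G$
  are close to those of $G'$. To see this, let $\widehat G$ be the subdivision
  of $G$ contained in $H$. Draw an undivided edge next to each subdivided one. A
  completion of the resulting frame completes both $\widehat G$ and an isotopic
  copy of $G$. A completion of $H$ also completes $\widehat G$. These
  completions exist for large $\Lambda$, since the frames then admit stocks. By
  the first observation, the completions of $G$ are close to those of $H$. The
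  same holds for $G'$.

  Now apply the first item of \cref{lem:gather} with a spare vertex $w$. The
  edges that are not dual to a spanning tree of the dual graph are the $N-1$
  inner edges of the petals and $2h$ loops at $w$. Their complement is a disc.
  Let $G_1$ consist of the $2h$ loops and of three inner edges that lead to
  spare vertices. It is a cellular frame with one face, and $T$ is close to one
  of its completions.

  We draw three more graphs, ignoring the anchors for the moment. Draw a small
  circle around $w$, with a vertex at each of its $4h+3$ crossings with $G_1$.
  Let $G_2$ consist of this circle and of the parts of the loops outside it. It
  has two faces, both discs with at least three sides, and its degrees are at
  most $3$. Triangulate both faces by zigzags. Each corner receives at most two
  diagonals, so the degrees are now at most $9$. Starting from a triangle with
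  corners $x_1,x_2,x_3$, insert a vertex $x_i$ of degree three in the triangle
  $x_{i-3}x_{i-2}x_{i-1}$ for $i=4,5,\dots$, until there are $M$ vertices. The
  resulting triangulation $G_3$ has degrees at most $15$. Let $G$ be its dual
  graph, drawn so as to cross each edge once.

  Since $\Sigma\setminus G_1$ is connected, we can move these drawings by a
  homeomorphism fixing $G_1$ so that they avoid $A$ and each face of $G$
  contains one anchor. The second observation applies to $G_1$ and $G_2$, and
  then to $G_2$ and $G$.
\end{proof}

\subsection{Moving spare vertices}

A frame is \emph{$K$-bounded} if each face has genus zero, has at most $K$ sides
and contains at most one anchor. A \emph{flow} $\varphi$ on a frame sends a real
amount across each edge, from the face on one side to the face on the other. We
write $\dive\varphi(F)$ for the net amount received by $F$. For two functions on
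the faces, we write $\alpha\approx\beta$ if $\alpha-\beta=\dive\varphi$ for a
flow whose values are $O(1)$.

We use two standard facts about rounding. First, let $\alpha$ have an integer
sum. As the dual graph is connected, $\alpha$ is the sum of an integer-valued
function and a divergence. Rounding the flow gives an integer-valued $\alpha'$
with $\alpha-\alpha'=\dive\varphi$ and $|\varphi|\le1$. Second, a flow with
integral divergence can be made integral by changing each value by less than
$1$, without changing the divergence. Indeed, its non-integral edges contain a
dual cycle, along which we push flow until one more value is an integer.

\begin{lemma}\label{lem:transport}
  Let $G$ be $K$-bounded, with $K=O(1)$. Let $s\approx s'$ be stocks on $G$
  whose values lie between $3K$ and $O(1)$. Then any completion of $(G,s)$ is
  within $O(1)$ rounds of any completion of $(G,s')$.
\end{lemma}

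\begin{proof}
  Two completions of the same bounded stock are $O(1)$ rounds apart, since
  cutting along $G$ leaves pieces of bounded size.

  Write $s'=s+\dive\varphi$, with $\varphi$ integral and bounded by an integer
  $k=O(1)$. For $0\le j\le k$, let $\varphi_j$ be $j\varphi/k$ rounded towards
  zero, and put $s_j=s+\dive\varphi_j$. Then $s_j$ is within $K$ of a convex
  combination of $s$ and $s'$. So it is a stock with values between $2K$ and
  $O(1)$.

  The flow $\varphi_{j+1}-\varphi_j$ sends at most one unit across each edge.
  Whenever it sends a unit out of a face $F$ across an edge $e$, draw an edge
  $e'$ parallel to $e$ inside $F$, and put one of the $s_j(F)$ spare vertices of
  $F$ between $e$ and $e'$. Each face keeps at least $K$ of its spare vertices,
  so this drawing can be completed. The result is a completion of $(G,s_j)$.
  Replacing each $e$ by $e'$ gives a frame isotopic to $G$, and the same
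  triangulation completes that frame with the stock $s_{j+1}$.
\end{proof}

\subsection{Geodesic frames}

Let $X$ be a complete finite-area hyperbolic metric on $\Sigma\setminus A$. Put
\[
  r=\frac1{100},\qquad
  \lambda=\frac{N-M}{\area(X)}=\frac{N-M}{2\pi(2h-2+M)} .
\]
Since $M\ge4h+4$, we have $\lambda=\Theta(\Lambda)$. Triangulations built on a
net are a classical tool for hyperbolic surfaces~\cite{Bus92}, and they are used
to study moduli space in large genus in~\cite{FKM13}. We need a version that
leaves the thin part empty and is stable under small deformations.

\begin{lemma}\label{lem:net}
  There are absolute constants $K\ge15$ and $c>0$ such that every $X$ carries a
  $K$-bounded frame with geodesic edges and the following properties.
  \begin{enumerate}
  \item The edges have length at most $2r$, and the lifts of the vertices to
    $\bH^2$ are at least $r$ apart.
  \item Every face has area at least $c$.
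  \item If $pq$ is a lifted edge and $x\notin\{p,q\}$ is a lifted vertex, then
    $d_{\bH}(p,x)+d_{\bH}(x,q)\ge(1+c)\,d_{\bH}(p,q)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\inj$ be the injectivity radius, viewed as a $1$-Lipschitz function on
  $X$ and on $\bH^2$. By the collar theorem~\cite[Chapter~4]{Bus92}, the set
  $\{\inj<13r\}$ lies in a union of disjoint open collars and cusp
  neighbourhoods. Each of them is an annulus of area at most $4$, and they do
  not cover $X$.

  Take a maximal $r$-separated subset of $\{\inj\ge10r\}\subset X$, and let $P$
  be its preimage in $\bH^2$. Extend $P$ to a maximal $r$-separated subset $Q$
  of $\bH^2$. The points of $Q\setminus P$ have $\inj<10r$. Consider the
  Delaunay tessellation of $Q$. Each cell is the convex hull of the points of
  $Q$ nearest to some point $z$, its centre, and these points are at distance
  less than $r$ from $z$. So the cells have $O(1)$ sides, and by compactness
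  their areas are bounded below.

  Call a cell a \emph{tile} if its centre has $\inj\ge11r$. All points of $Q$
  within distance $r$ of such a centre belong to $P$. The set of tiles is
  therefore determined by $P$, and is invariant under the deck group. Let $G$ be
  the projection to $X$ of the sides of the tiles. The tiles cover
  $\{\inj\ge12r\}$, so $G$ is a non-empty frame, and it satisfies the first
  item.

  A face of $G$ that is not the image of a tile lies in $\{\inj<12r\}$, apart
  from its anchors, and hence in one collar or cusp neighbourhood. So it has
  genus zero and at most one anchor. The discs of radius $r/2$ around its
  vertices are embedded, disjoint and contained in the same neighbourhood. Thus
  it has $O(1)$ vertices. The degrees in $G$ are bounded by the first item, so
  it has $O(1)$ sides.

  Every face contains the image of the interior of a cell with a vertex in $P$,
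  namely a cell along one of its sides. This cell has diameter less than $2r$,
  so it embeds in $X$. This gives the second item.

  For the third item, $pq$ is a chord of a disc of radius at most $r$ whose
  interior does not contain $x$, and $p,q,x$ are at least $r$ apart. These
  conditions are closed, and they prevent $x$ from lying on $pq$. The inequality
  follows by compactness when $d_{\bH}(p,x)\le4r$, and it is clear otherwise.
\end{proof}

We call a frame as in \cref{lem:net} a \emph{net frame}. More generally, a frame
is \emph{tame} on $X$ if it is $K$-bounded, its edges are geodesics of length at
most $2$, and the lifts of its vertices are at least $r/2$ apart. A tame frame
has bounded degrees. By the Gauss--Bonnet formula its faces have bounded area.

Assign each vertex of a frame to one of its incident faces, and let $\nu(F)$ be
the number of vertices assigned to $F$. Any two assignments satisfy
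$\nu\approx\nu'$, since a vertex can be reassigned by a flow that turns around
it. A stock $s$ on a tame frame is \emph{balanced} if
\[
  3K\le s\le O(1)\qquad\text{and}\qquad s+\nu\approx\lambda\cdot\area .
\]
By \cref{lem:transport}, completions of two balanced stocks on the same frame
are $O(1)$ rounds apart. The next lemma allows us to change the frame.

\begin{lemma}\label{lem:overlay}
  Let $\Lambda$ be large enough. Let $G$ be a tame frame and $G'$ a net frame on
  the same $X$. Then there are balanced stocks on $G$ and on $G'$ whose
  completions are $O(1)$ rounds apart. All the implied constants depend only on
  $\Lambda$.
\end{lemma}

\begin{proof}
  Let $H=G\cup G'$, with vertices added at the crossings. The $3$-neighbourhood
  of a face $F$ of $G$ has bounded area, and the discs of radius $r/4$ around
  the vertices of $G'$ are embedded and disjoint. So boundedly many edges of
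  $G'$ meet the closure of $F$. Two edges meet in boundedly many points or
  segments, as one sees in $\bH^2$. The same holds with $G$ and $G'$ exchanged.
  Hence there is an absolute constant $K'$ such that $H$ is $K'$-bounded, and
  the closure of each face of $G$ or $G'$ contains at most $K'$ vertices, edges
  and faces of $H$.

  For each face $F'$ of $G'$, divide $\lambda\area(F')$ equally among the faces
  of $H$ inside $F'$. This defines a function $\alpha\ge\lambda c/K'$ on the
  faces of $H$. The faces inside $F'$ form a connected part of the dual graph of
  bounded size, so $\alpha\approx\lambda\cdot\area$. The function $\alpha-\nu_H$
  has sum $N-M-|V(H)|$. Rounding it gives an integer-valued function $s_H$ with
  \begin{equation}\label{eq:overlay}
    s_H+\nu_H\approx\lambda\cdot\area,\qquad
    \lambda c/K'-2K'\le s_H\le O(1).
  \end{equation}
  We choose $\Lambda$ so large that $\lambda c/K'-2K'\ge3K$. Then $s_H$ is a
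  stock.

  Choose one side of each edge of $G$. For a face $F$ of $G$, let $\hat s(F)$ be
  the sum of $s_H$ over $F$ plus the number of vertices of $H$ inside $F$. Let
  $s(F)$ be $\hat s(F)$ plus the number of vertices of $H$ that subdivide an
  edge of $G$ whose chosen side is in $F$. Then $s$ is a stock on $G$ with
  values between $3K$ and $O(1)$. Sum the first relation of~\eqref{eq:overlay}
  over each face of $G$. Each edge of $G$ consists of at most $K'$ edges of $H$,
  and the vertices of $H$ lying on $G$ only need to be reassigned among their
  incident faces. So $s$ is balanced.

  Let $\widehat G$ be the subdivision of $G$ contained in $H$. A completion of
  $(H,s_H)$ is a completion of $(\widehat G,\hat s)$. We build another one as
  follows. Next to each subdivided edge, on the side that was not chosen, draw
  an undivided edge. Triangulate the thin strips without interior vertices, and
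  complete the rest with the stock $\hat s$. This triangulation also completes
  an isotopic copy of $(G,s)$. Cutting along $\widehat G$ leaves pieces of
  bounded size. So the completions of $(G,s)$ and of $(H,s_H)$ are $O(1)$ rounds
  apart. The same construction applies to $G'$.
\end{proof}

\subsection{Following a Teichm\"uller geodesic}

We use the extension theorem of Douady and Earle~\cite[Theorem~1 and
Proposition~2]{DE86}. It assigns to each homeomorphism $\psi$ of the circle an
extension $E(\psi)$ that is a diffeomorphism of the open disc. The map $E$ sends
the identity to the identity, and it commutes with composition by isometries of
$\bH^2$ on either side. It is continuous from the uniform topology to the
topology of smooth convergence on compact sets. The following consequence is
well known (compare~\cite[Section~4]{Vas21}).

\begin{lemma}\label{lem:DE}
  For every $\eta>0$ there is $u_0>0$, independent of the surface, with the
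  following property. If $(X_u)$ is a Teichm\"uller geodesic parametrised by
  length, then there are $(1+\eta)$-bi-Lipschitz diffeomorphisms
  $f_u\colon X_0\to X_u$ for $0\le u\le u_0$. They respect the labels of the
  cusps and depend continuously on $u$, and $f_0$ is the identity.
\end{lemma}

\begin{proof}
  Lift the Teichm\"uller maps $X_0\to X_u$ to the disc, normalised so as to fix
  three boundary points. Apply $E$ to their boundary values. The extensions are
  equivariant, and they descend to the maps $f_u$.

  Suppose that no $u_0$ works. Then there are quasiconformal maps with
  dilatations tending to $1$ and boundary values $\psi_i$, and points $z_i$,
  such that the derivative of $E(\psi_i)$ at $z_i$ is not
  $(1+\eta)$-bi-Lipschitz. After composing with isometries, we may assume that
  $z_i=0$ and that $\psi_i$ fixes three given points. Then $\psi_i$ tends
  uniformly to the identity, which contradicts the continuity of $E$.
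\end{proof}

We fix $\eta\le1$ with $(1+\eta)^2<1+c$, and the corresponding $u_0$.

\begin{lemma}\label{lem:deform}
  Let $X$ and $Y$ be at Teichm\"uller distance at most $u_0$, and let $G$ be a
  net frame on $X$. Some homeomorphism fixing the anchors maps $G$ to a tame
  frame on $Y$. It maps balanced stocks to balanced stocks, and increases the
  bound on the flow by at most $4\pi\lambda$.
\end{lemma}

\begin{proof}
  Apply \cref{lem:DE} to a geodesic from $X$ to $Y$. Let $G_u$ be obtained from
  $f_u(G)$ by replacing each edge with the geodesic homotopic to it relative to
  its ends. Its edges have length at most $4r$, and its lifted vertices are at
  least $r/2$ apart.

  By the third item of \cref{lem:net} and the choice of $\eta$, a lifted vertex
  of $G_u$ never lies on a lifted edge of which it is not an end. When geodesic
  segments in $\bH^2$ move continuously, they can only begin to cross or overlap
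  through such an incidence. So every $G_u$ is embedded, and the graphs
  $f_u^{-1}(G_u)$ form an isotopy of $G$ in $\Sigma\setminus A$. This gives the
  homeomorphism and shows that $G_u$ is tame.

  The topology of each face is unchanged. By the Gauss--Bonnet formula, its area
  therefore changes by minus the sum of the changes of its angles. The changes
  of the angles around one vertex have sum zero, and their partial sums lie in
  $[-2\pi,2\pi]$. So they are the divergence of a flow bounded by $2\pi$ that
  turns around this vertex. Each edge has two ends, so the change of area is the
  divergence of a flow bounded by $4\pi$.
\end{proof}

\begin{proof}[Proof of \cref{prop:anchors}]
  Let $T$ be a triangulation and $G$ the cubic frame given by \cref{lem:cubic}.
  The dual of $G$ is an ideal triangulation of $\Sigma\setminus A$. As
  in~\cite{BM04}, realise it by ideal hyperbolic triangles, glued so that their
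  inscribed circles touch. This gives a complete finite-area metric $X$. It
  covers the modular orbifold, so its closed geodesics have length at least
  $2\operatorname{arccosh}(3/2)>1$.

  Joining the centres of adjacent triangles draws $G$ with geodesic edges of
  length $\log3<2$. The lifted centres are at least $\log 3$ apart, so $G$ is
  tame on $X$. It carries a balanced stock by \cref{lem:overlay}. By
  \cref{lem:cubic}, after moving $G$ and $X$ by a homeomorphism that preserves
  $A$, the triangulation $T$ is within $O(\log N)$ rounds of a completion of
  this stock. A second triangulation $T'$ gives $G'$ and $X'$ in the same way.

  By \cref{thm:RT}, there are metrics $X=X_0,X_1,\dots,X_k=X'$ with
  $k=O(\log N)$, such that consecutive ones are at distance at most $u_0$ in the
  moduli space with labelled cusps. Let $G_i$ be a net frame on $X_i$. Let
  $G_i^+$ be the tame frame on $X_{i+1}$ that \cref{lem:deform} identifies with
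  $G_i$. Apply \cref{lem:overlay} to the pairs
  \[
    (G,G_0),\quad(G_0^+,G_1),\quad\dots,\quad(G_{k-1}^+,G_k),\quad(G',G_k).
  \]
  Each application links two balanced stocks in $O(1)$ rounds. Between two
  applications we pass from one balanced stock to another on the same frame, in
  $O(1)$ rounds by \cref{lem:transport}. Every stock used is produced by
  \cref{lem:overlay} and is deformed at most once, so the constants do not grow
  with $k$. The total is $O(\log N)$ rounds.
\end{proof}

\subsection{Proofs of \cref{prop:many} and \cref{thm:main}}
\label{ssec:proofMain}

It remains to restore the labels of the spare vertices and to allow holes. For
the labels we perform a sequence of rounds, make local exchanges, and run the
sequence backwards. This device is familiar from reversible
computation~\cite{Ben73}. The reduction to involutions is standard in
permutation routing~\cite{ACG94}.

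\begin{proof}[Proof of \cref{prop:many}]
  \emph{Closed surfaces.} For a permutation $\sigma$ of the vertices, let
  $\sigma T$ be $T$ with its labels permuted by $\sigma$. Relabelling preserves
  $d$. By \cref{prop:anchors}, it suffices to prove that
  $d(T,\sigma T)=O(\log N)$ for all $T$ and $\sigma$. Every permutation is a
  product of two involutions, and hence of $O(\Lambda)$ involutions that each
  move at most $M$ vertices. So we may assume that $\sigma$ is such an
  involution. We choose $A$ to contain the vertices that it moves.

  Take a triangulation in which each pair exchanged by $\sigma$ lies inside its
  own loop, which bounds a disc with no other interior vertex. By
  \cref{prop:anchors}, a triangulation $T_1$ with this property can be reached
  from $T$ in $O(\log N)$ rounds. The discs have three triangles each, so
  $d(T_1,\sigma T_1)=O(1)$. Therefore
  \[
    d(T,\sigma T)\le d(T,T_1)+d(T_1,\sigma T_1)+d(\sigma T_1,\sigma T)
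    =O(\log N).
  \]

  \emph{Surfaces with holes.} A triangle of a reduced surface has at most one
  boundary side. Call it \emph{thin} if it has one. Collapse each hole to its
  vertex and each thin triangle to an edge. This turns $T$ into a triangulation
  $\overline T$ of $\Sigma_{h,N}$. Each edge of $\overline T$ comes from a strip
  of at most two thin triangles, with at most one hole at each end. A strip
  cannot close up, since it would then be the whole surface and $N\le2$.
  Conversely, $T$ is determined by three data: the triangulation $\overline T$,
  the end of an edge at which each hole sits, and the order of the triangles in
  each strip that has two.

  Consider a flip of $\overline T$. Its two triangles and the strip between them
  form a polygon of $T$ with at most six sides. This polygon has a triangulation
  that collapses to the flipped quadrilateral. So each round on $\overline T$
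  lifts to $O(1)$ rounds on $T$. The construction of $G_3$ in \cref{lem:cubic},
  continued up to $N$ vertices, gives a triangulation $\overline T_0$ of
  $\Sigma_{h,N}$ with degrees at most $15$. By the closed case, we reach
  $\overline T=\overline T_0$ in $O(\log N)$ rounds.

  Moving the hole at a vertex $v$ to a prescribed end of an edge at $v$ only
  retriangulates the piece formed by the $O(1)$ triangles at $v$. These pieces
  share no triangle when the vertices are not adjacent in $\overline T_0$.
  Colour the vertices with $16$ colours so that distinct adjacent vertices
  differ, and treat one colour at a time. One last round orders the strips. We
  have thus connected $T$ to a fixed triangulation.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
  The lower bound is part of \cref{thm:DP}. For the upper bound, note first that
  \cref{prop:many} covers all reduced surfaces of genus zero, since those with
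  fewer than $4\Lambda$ vertices have bounded size.

  Next let $\Sigma$ have genus $g$ and a single vertex, with or without a hole.
  We may assume that $g$ is large. Put $\delta=1/(16\Lambda)$ and
  $m=\lceil(1-\delta)g\rceil$. By \cref{prop:tubular}, any two triangulations
  can be made $m$-tubular in $O(\log g)$ rounds. By
  \cref{lem:tubes,lem:cut,cor:hole},
  \[
    D(\Sigma)\le D(\Sigma')+O(\log g),
  \]
  where $\Sigma'$ is reduced, has genus $g-m\le\delta g$ and has $m+1$ vertices.
  Since $4\Lambda(\delta g+1)=g/4+4\Lambda\le m$, \cref{prop:many} gives
  $D(\Sigma)=O(\log g)$.

  Finally let $g\ge1$ and $n\ge2$, and fix a vertex $w$ of $\Sigma_{g,n}$. Apply
  the first item of \cref{lem:gather} and cut off the $n-1$ petals. The
  remaining piece has one boundary component, formed by their loops. If $n\ge3$,
  apply the second item to it. After gluing back, the triangulation contains a
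  loop at $w$ that separates a one-vertex surface of genus $g$ from a disc
  containing the other $n-1$ vertices. These two marked surfaces do not depend
  on the triangulation, and both were treated above. We conclude with
  \cref{lem:cut}.
\end{proof}

\section{Edge-labelled triangulations}\label{sec:edges}

We now give distinct labels to the interior edges. A flip passes the label to
the new edge, and homeomorphisms must respect all labels. We treat closed
surfaces in \cref{ssec:closedEdges} and polygons in \cref{ssec:polygons}.

\subsection{Closed surfaces}\label{ssec:closedEdges}

The idea is to carry the edge labels on holes, which \cref{prop:many} allows us
to move freely.

\begin{proof}[Proof of the first item of \cref{thm:edges}]
  By \cref{thm:main}, it suffices to find one triangulation $T_0$ on which every
  involution of the edge labels can be carried out in $O(\log t)$ rounds.

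  \emph{Local exchanges.} Two edges whose duals form a path through three
  distinct nodes are the diagonals of a pentagon. Five flips exchange their
  labels and restore the triangulation~\cite{BLPV18}. Two parallel dual edges
  both form such a path with a third edge, since $t>2$. Consider two edges at
  bounded distance in the dual graph, neither of which is the inner edge of a
  petal. By composing pentagon exchanges along a shortest path, we exchange
  their labels with $O(1)$ nearby flips and change nothing else. Given any
  family of disjoint such pairs, each exchange interferes with $O(1)$ others. So
  the whole family takes $O(1)$ rounds.

  \emph{The triangulation $T_0$.} Take a polygon triangulated as a fan, and glue
  to each of its sides a \emph{block}, which is a surface with one hole. There
  are $g$ blocks that are one-vertex tori. Each of them contains a tube, and its
  \emph{port} is the edge along which \cref{lem:tubes} cuts. The other blocks
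  are discs with three, four or five interior vertices, $n-1$ in total. We
  triangulate each disc without petals, so that a loop at one interior vertex
  encloses the other interior vertices. This loop is its port. If $n-1$ is $1$
  or $2$, we insert these vertices in triangles of the fan instead. Then $T_0$
  has no petal, and every edge is at bounded dual distance from a port.

  \emph{Exchanging ports.} Cut along all ports. This leaves the discs enclosed
  by ports and one more piece $\Sigma'$, of genus zero. Each port gives a hole
  of $\Sigma'$, and $\Sigma'$ has at most one other boundary component. So
  $D(\Sigma')=O(\log t)$ by \cref{cor:hole,prop:many}. Given an involution of
  the ports, retriangulate $\Sigma'$ so that each pair of holes to be exchanged
  lies alone inside a loop. The two ports of a pair are then at bounded dual
  distance. No port is the inner edge of a petal, since its two copies lie on
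  different boundary components. Exchange the labels locally, and undo the
  retriangulation. This carries out the involution in $O(\log t)$ rounds.

  \emph{General involutions.} Assign each port to itself and every other edge of
  $T_0$ to a nearest port. Each port receives $O(1)$ edges. Transpositions of
  two edges with the same port are local exchanges. The other transpositions of
  the involution split into $O(1)$ families, in each of which no port occurs
  twice. For each family, exchange every edge involved with its port, exchange
  the ports, and exchange back.
\end{proof}

\subsection{Convex polygons}\label{ssec:polygons}

The upper bound in the second item of \cref{thm:edges} is \cref{thm:BLPV}.
Counting the triangulations within a given distance, as in~\cite{STT92,BLPV18},
cannot give more than $\Omega(\log n)$ rounds. Instead we record only the rough
position of each label. We show that $\Theta(\log n)$ consecutive rounds can
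change this record in just $2^{O(n)}$ ways. The count is in the spirit of the
lower bounds for permuting in external memory~\cite{AV88}.

Let $n$ be large, and number the vertices $1,\dots,n$ in order. Split them into
$k\le B$ \emph{arcs} of at most $B=\lceil\sqrt n\,\rceil$ consecutive vertices.
A diagonal $ij$ with $i<j$ borders exactly one triangle whose third vertex lies
between $i$ and $j$. We call this vertex its \emph{apex}. Each vertex is the
middle vertex of at most one triangle, so distinct diagonals have distinct
apexes. The \emph{signature} of an edge-labelled triangulation maps each label to
the arc that contains the apex of its diagonal. Each arc receives at most $B$
labels. Put $\tau=\lfloor\frac14\log_2n\rfloor$.

\begin{lemma}\label{lem:window}
  Let $T$ and $T'$ be at most $\tau$ rounds apart, with signatures $x$ and $x'$.
  There is a set $R$ of at most $12k$ ordered pairs of arcs such that
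  $(x(a),x'(a))\in R$ for all but at most $6kn^{1/4}$ labels $a$.
\end{lemma}

\begin{proof}
  Call a triangle \emph{special} if its vertices lie in three different arcs. A
  triangulated subpolygon that meets $j\ge3$ arcs has exactly $j-2$ special
  triangles. Indeed, contracting a side with both ends in one arc destroys one
  triangle, which is not special, and after all such contractions a triangulated
  $j$-gon remains.

  So $T$ has $k-2$ special triangles. Removing them leaves at most $3k$
  polygons, which we call \emph{regions}. No two regions share a side. A region
  has no special triangle, so it meets at most two arcs. Let $R$ be the set of
  ordered pairs of arcs, possibly equal, that meet a common region. Then
  $|R|\le12k$.

  Follow a sequence of at most $\tau$ rounds from $T$ to $T'$. Declare the
  special triangles of $T$ \emph{spoilt}. Whenever a flip involves a spoilt
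  triangle, declare both new triangles spoilt. After $i$ rounds at most $2^ik$
  triangles are spoilt. Hence at most $3k\cdot2^{\tau+1}\le6kn^{1/4}$ labels
  ever lie on a side of a spoilt triangle.

  By induction, every unspoilt triangle is contained in a region. Indeed, two
  adjacent unspoilt triangles lie in the same region, since regions share no
  side, and flipping their common edge produces two triangles in that region. A
  label that never lies on a spoilt triangle therefore stays on a diagonal of
  one fixed region. Its first and last apexes are vertices of this region, so
  $(x(a),x'(a))\in R$.
\end{proof}

\begin{proof}[Proof of the second item of \cref{thm:edges}]
  Fix a signature $x$. We count the signatures $x'$ that can be reached in at
  most $\tau$ rounds from some triangulation with signature $x$, using
  \cref{lem:window}. There are at most $2^{k^2}$ choices for $R$. There are at
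  most $2^n$ choices for the set of exceptional labels, and at most
  $k^{6kn^{1/4}}$ for their images. Let $d_i$ be the number of pairs of $R$ that
  start with the $i$-th arc. Each remaining label of this arc has at most
  $d_i\le2^{d_i}$ possible images. This gives at most
  $\prod_i2^{d_iB}\le2^{12kB}$ choices. Since $k\le B=O(\sqrt n)$, the total is
  at most $2^{Cn}$ for an absolute constant $C$.

  Consequently, at most $2^{Cjn}$ signatures can be reached in $j\tau$ rounds
  from a given edge-labelled triangulation. On the other hand, the labellings of
  any one triangulation have at least
  \[
    \frac{(n-3)!}{B^{\,n}}=2^{(1/2-o(1))\,n\log_2n}
  \]
  different signatures. Reaching all of them requires $j=\Omega(\log n)$, that
  is, $\Omega(\log^2n)$ rounds.
\end{proof}

Each signature of a fixed triangulation comes from the same number of
labellings. So the proof shows that all but a vanishing fraction of the
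labellings are $\Omega(\log^2n)$ rounds away from any given one.

\section{Discussion}\label{sec:discussion}

\subsection{Between polygons and closed surfaces}

The two items of \cref{thm:edges} differ because handles and interior vertices
can carry labels past each other, whereas the vertices of a polygon stay in a
fixed cyclic order. We expect the cost to depend on the number of labels per
carrier.

\begin{conjecture}
  Let $\Sigma$ have genus $g$, $b$ boundary components, $p$ interior vertices
  and $t$ triangles, with $t$ large. With respect to rounds, its edge-labelled
  triangulations have diameter
  \[
    \Theta\left(\log t\cdot\log\Bigl(2+\frac{t}{g+b+p}\Bigr)\right).
  \]
\end{conjecture}

\Cref{thm:edges} confirms this for closed surfaces and for polygons, which lie
at the two ends of the range.

\subsection{Further remarks}

Our sequences pass through triangulations with loops and multiple edges, as the
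setting of~\cite{DP18} allows. For edge-labelled triangulations of the sphere
that must remain simple graphs, the bounds of~\cite{BLPV18} are $\Omega(\log n)$
and $O(\log^2n)$. We do not close that gap, although \cref{thm:edges} suggests
that the lower bound is the right one.

\medskip

The constants in \cref{sec:many} come partly from compactness arguments, and we
have not estimated them. A combinatorial proof of \cref{prop:anchors} might give
reasonable constants and a simple algorithm.

\medskip

Finally, a full cylinder shear preserves the degrees of the vertices, while a
partial shear does not. Our results therefore say nothing about the
connectedness conjecture of~\cite{DL25}, in which the degrees are fixed. It
would be interesting to know whether the logarithmic bound survives when the
degrees must stay within a constant factor of prescribed values.

\end{document}
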